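\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\begin{document}
\title{A short proof of the lower large deviations for supercritical branching processes in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supercritical branching process in an i.i.d.\ random environment $(Z_n:n\geq 0)$ typically dies out or grows exponentially. Bansaye and B\"oinghoff found the exponential rate of decay of $\P(1\leq Z_n\leq e^{\theta n})$ under either of two sets of moment assumptions.

We give a single short proof of both of their theorems, with or without extinction. It rests on a linear recursion for the derivative of the generating function of $Z_n$, and uses neither the martingale limit nor a decomposition of the trajectories. One further lemma shows that the moment assumptions can be dropped altogether.
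\end{abstract}

\section{Introduction}

In a branching process in random environment (BPRE), each generation is assigned a random offspring law, and its members reproduce independently according to that law. The model goes back to \cite{SW,AK}. This paper concerns the probability that a supercritical BPRE is alive at a late time but much smaller than it should be.

Let $Q$ be a random probability measure on $\{0,1,2,\ldots\}$ with generating function $f$, and put
$$m=f'(1),\qquad X=\log m,\qquad p=1-Q(0).$$
The environment $\mathcal E=(Q_1,Q_2,\ldots)$ consists of independent copies of $Q$, with generating functions $f_1,f_2,\ldots$ The process $Z$ is defined by
$$\E\big[s^{Z_n}\,\big|\,\mathcal E,Z_0,\ldots,Z_{n-1}\big]=f_n(s)^{Z_{n-1}}\qquad(0\leq s\leq 1),$$
and $\P_k$, $\E_k$ refer to $Z_0=k$. The \textbf{associated random walk} is $S_n=\sum_{j=1}^n\log f_j'(1)$, so that $\E_k[Z_n\,|\,\mathcal E]=ke^{S_n}$.

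The decay rate of $\P(1\leq Z_n\leq e^{\theta n})$ was obtained by Bansaye and Berestycki \cite{BaBe} when extinction is impossible, under boundedness conditions. Bansaye and B\"oinghoff \cite[Theorems 3.1 and 3.2]{BB13} allowed extinction and weakened these conditions. Their lower bound uses the non-degeneracy of $\lim e^{-S_n}Z_n$ in a tilted environment. Their upper bound is proved twice, by two decompositions of the trajectories. One is combined with binomial tail estimates, the other with a second moment argument and a bound from \cite{BB14}.

Without extinction there is a second route, through the harmonic moments of $Z_n$ and the G\"artner--Ellis theorem. It is due to Huang and Liu \cite{HL} and to Grama, Liu and Miqueu \cite{GLM}. It gives sharper asymptotics, and relies on a separate study of the harmonic moments of the martingale limit. See \cite{GMPV} for recent results on harmonic moments with immigration. With extinction, Buraczewski and Damek \cite{BD} adapt the method of \cite{BB13} to get exponential decay, without the exact rate, under other hypotheses.

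We prove both theorems of \cite{BB13} from the recursion (\ref{rec}) below, which is the chain rule for generating functions. Restricting it to an event for the environment gives the lower bound, and an induction on a weighted supremum gives the upper bound. The outside results needed are Cram\'er's theorem, Fekete's lemma and the minimax theorem. The proof ends in Section \ref{secsub}. Section \ref{secfree} then removes all moment assumptions, which to our knowledge is new.

Several ingredients are not ours. Derivatives of iterated generating functions are the classical tool for small values \cite{AN}, and they are used for BPREs in \cite{BB14}. Deducing a power bound from a functional inequality is in the spirit of Liu's treatment of Laplace transforms \cite{Liu}. A dual form of the rate function appears in \cite{GLM} for processes without extinction. The proof of Proposition \ref{small}(i) is that of \cite[Lemma 4.1]{BB14}. The idea of shrinking a subexponential population in subcritical environments is from \cite[Lemma 4.4]{BB13}.

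\section{Preliminaries}

Throughout, $0<m<\infty$ a.s.\ and $\E[X]\in(0,\infty]$. In particular $p>0$ a.s. The rate function for the lower deviations of $S$ is
$$\Lambda(y)=\sup_{\lambda\geq0}\big\{-\lambda y-\log\E[m^{-\lambda}]\big\}.$$
It is nonincreasing and vanishes for $y\geq\E[X]$. Cram\'er's theorem \cite[Theorem 2.2.3 and Corollary 2.2.19]{DZ}, which needs no moment condition, gives
\begin{align}
\liminf_{N\to\infty}\tfrac1N\log\P(|S_N-yN|<\eps N)&\geq-\Lambda(y)\qquad(y\leq\E[X],\ \eps>0),\label{cr1}\\
\lim_{N\to\infty}\tfrac1N\log\P(S_N\leq yN)&=-\Lambda(y)\qquad(y\in\R).\label{cr2}
\end{align}

As in \cite{BB13}, let $\mathcal I=\{z\geq1:\P(Q(0)>0,Q(z)>0)>0\}$, and let $Cl(\mathcal I)$ be the set of positive integers that $Z$ can reach from $\mathcal I$ in zero or more steps. We fix an initial size $i$, with $i\in Cl(\mathcal I)$ if $\P_1(Z_1=0)>0$ and $i\geq1$ arbitrary otherwise. We write
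$$\pi_n(K)=\P_i(1\leq Z_n\leq K).$$
The following known fact defines the cost $\varrho$ of staying alive and bounded.

\begin{prop}\label{small}
There is $\varrho\in[0,\infty]$ such that, for every integer $b\geq i$,
\begin{equation}\label{rho}
\lim_{n\to\infty}\tfrac1n\log\pi_n(b)=-\varrho.
\end{equation}

(i) If $\P_1(Z_1=0)>0$, then $\varrho<\infty$ and $\frac1n\log\P_k(Z_n=j)\to-\varrho$ for all $k,j\in Cl(\mathcal I)$.

(ii) If $\P_1(Z_1=0)=0$, then $\varrho=-\log\E[Q(1)^i]$.
\end{prop}

\begin{proof}
(i) For $z\in\mathcal I$ and $k\geq1$ we have $\P_k(Z_1=z)\geq\E[Q(0)^{k-1}Q(z)]>0$. So all states of $Cl(\mathcal I)$ communicate, and $\P_z(Z_n=z)$ is positive and supermultiplicative in $n$. By Fekete's lemma it has a finite exponential rate $-\varrho$. Adding a fixed number of steps at each end of a path compares $\P_k(Z_n=j)$ with $\P_z(Z_n=z)$ in both directions, so the rate is the same for all $k,j\in Cl(\mathcal I)$. Summing over $j\leq b$ gives (\ref{rho}).

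(ii) Put $\gamma=\E[Q(1)^i]$. The process is nondecreasing, and it stays at $k\geq i$ for one step with probability $\E[Q(1)^k]\leq\gamma$. At most $(n+1)^b$ nondecreasing paths lead from $i$ to $[i,b]$ in $n$ steps, and each has at most $b$ jumps. Hence $\gamma^n\leq\pi_n(b)\leq(n+1)^b\gamma^{n-b}$ for $n>b$.
\end{proof}

\section{Lower large deviations}

For $\theta>0$, the rate function of \cite{BB13} is
$$\chi(\theta)=\inf_{t\in[0,1]}\big\{t\varrho+(1-t)\Lambda\big(\theta/(1-t)\big)\big\},$$
where $0\cdot\infty=0$ and the term $t=1$ equals $\varrho$. If $\varrho=\infty$, then $\chi=\Lambda$.

\subsection{Main results}

We first work under the following condition.

\begin{ann}\label{A}
If $0<\lambda<\lambda'$ and $\E[m^{-\lambda'}]<\infty$, then $\E[p^{-\lambda}]<\infty$.
\end{ann}

It is implied by each of the two sets of hypotheses in \cite{BB13}.
\begin{itemize}
\item Theorem 3.1 there assumes $\E[(m/p)^r]<\infty$ for all $r>0$. Apply H\"older's inequality to $p^{-\lambda}=(m/p)^\lambda m^{-\lambda}$.
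\item The large deviation part of Theorem 3.2 there assumes $\sum_kk^2Q(k)\leq\kappa(m+m^2)$ a.s., for a constant $\kappa$. By Cauchy--Schwarz, $m^2\leq p\sum_kk^2Q(k)$, so $1/p\leq\kappa(1+1/m)$.
\end{itemize}
The other hypotheses of those theorems will not be used. Assumption \ref{A} also holds whenever extinction is impossible, since then $p=1$.

One degenerate situation must be set aside. With $d=\min\{k:\P_1(Z_1=k)>0\}$, it is
\begin{equation}\label{exc}
d\geq2,\qquad i\geq2,\qquad\theta=\log d,\qquad\P(Q(d)=1)>0.
\end{equation}
Here $Z_n\geq id^n>e^{\theta n}$, so $\pi_n(e^{\theta n})=0$, whereas $\chi(\theta)=-\log\P(Q(d)=1)$ is finite. Thus the formula below is false in this case; an example is binary splitting started from two individuals, with $\theta=\log2$. The wording of \cite[Theorem 3.1(ii)]{BB13} does not exclude (\ref{exc}), although the introduction of that paper leaves the case $d\geq 2$ aside.

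\begin{theo}\label{main}
Under Assumption \ref{A}, the following statements hold.

(i) For every $\theta>0$, except in the case (\ref{exc}),
$$\lim_{n\to\infty}\tfrac1n\log\P_i(1\leq Z_n\leq e^{\theta n})=-\chi(\theta).$$

(ii) If $k_n\to\infty$ and $\log k_n=o(n)$, then
$$\lim_{n\to\infty}\tfrac1n\log\P_i(1\leq Z_n\leq k_n)=-\varrho.$$
When $\P(X<0)>0$, statement (ii) does not require Assumption \ref{A}.
\end{theo}

With the two values of $\varrho$ from Proposition \ref{small}, this contains Theorems 3.1 and 3.2 of \cite{BB13}. A little more work gives the following extension.

\begin{theo}\label{free}
Theorem \ref{main} remains true without Assumption \ref{A}.
\end{theo}

\subsection{Interpretation}

As explained in \cite{BB13}, $\chi$ describes a population that stays bounded until time $tn$ and then follows an environment of slope $\theta/(1-t)$. The difficulty is to show that a large population does follow its environment, in spite of the randomness of individual reproduction.

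We avoid this difficulty by sampling. Mark each individual of generation $n+1$ independently with probability $u$. The probability that exactly one is marked measures the chance that the population has size about $1/u$. Given the environment, a member of generation $n$ has a marked child with probability $1-f_{n+1}(1-u)$. So going back one generation only changes the marking probability, through a concave map with slope $f_{n+1}'(1)$ at the origin. This map depends on the environment alone.

\section{Proof of lower large deviations}

After setting up the recursion, we prove the lower and the upper bound in Theorem \ref{main}(i), then Theorem \ref{main}(ii), and finally Theorem \ref{free}. Assumption \ref{A} is used only at the end of Section \ref{secup}.

\subsection{The recursion}

For $0<u<1$ define
$$w_k(u)=k(1-u)^{k-1},\qquad G_n(u)=\E_i[w_{Z_n}(u)],\qquad h_N(u)=1-f_1\circ\cdots\circ f_N(1-u),$$
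and write $h=h_1$. The function $G_n$ is nonincreasing. Since $uw_k(u)$ is a binomial probability, $uG_n(u)\leq1$. The random function $h_N$ is concave and strictly increasing, with $h_N(0)=0$, $h_N'(0)=e^{S_N}$ and $h(1)=p$. Therefore
\begin{equation}\label{conc}
0<h_N'(u)\leq\frac{h_N(u)}{u}\leq e^{S_N},\qquad h(u)\geq pu,
\end{equation}
and both $h_N'(u)$ and $h_N(u)/u$ increase to $e^{S_N}$ as $u\downarrow0$.

Differentiating $\E_k[(1-u)^{Z_N}\,|\,\mathcal E]=(1-h_N(u))^k$ gives $\E_k[w_{Z_N}(u)]=\E[h_N'(u)w_k(h_N(u))]$. By the Markov property at time $n$,
\begin{equation}\label{rec}
G_{n+N}(u)=\E\big[h_N'(u)\,G_n(h_N(u))\big].
\end{equation}

Two inequalities link $G_n$ to $\pi_n$. For $K\geq2$ and $L\geq1$,
\begin{gather}
\pi_n(K)\leq4\int_{1/K}^1G_n(u)\,du\leq4\,G_n(1/K),\label{c1}\\
uG_n(u)\leq\pi_n(L/u)+Le^{1-L}.\label{c2}
\end{gather}
The first holds because $\int_{1/K}^1w_k(u)\,du=(1-1/K)^k\geq1/4$ for $1\leq k\leq K$. The second holds because $uw_k(u)\leq1$ for all $k$, and $uw_k(u)\leq ku\,e^{1-ku}\leq Le^{1-L}$ when $ku>L$.

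For $x\in\R$ and $0<\delta<1$ put
$$A_N(x,\delta)=\E\big[h_N'(\delta);\,S_N\leq xN\big].$$
By monotone convergence, $A_N(x,\delta)\uparrow\E[e^{S_N};S_N\leq xN]$ as $\delta\downarrow0$.

\begin{lemma}\label{iter}
Let $n,j\geq0$. If $u$ and $ue^{jNx}$ both lie in $(0,\delta]$, then
$$G_{n+jN}(u)\geq A_N(x,\delta)^j\,G_n(ue^{jNx}).$$
\end{lemma}

\begin{proof}
For $j=1$, restrict (\ref{rec}) to $\{S_N\leq xN\}$. On this event $h_N(u)\leq ue^{Nx}$ and $h_N'(u)\geq h_N'(\delta)$. The general case follows by iteration, as all intermediate points lie in $(0,\delta]$.
\end{proof}

\subsection{Proof of the lower bound}\label{seclow}

\begin{lemma}\label{grow}
Let $0<y\leq\E[X]$ with $\Lambda(y)<\infty$, let $\eps>0$ and put $x=y+\eps$. There exist $N\geq1$ and $\delta\in(0,1)$ such that for all $n,j\geq0$ and $0<u\leq\delta$,
$$G_{n+jN}(ue^{-jNx})\geq e^{jN(x-\Lambda(y)-3\eps)}\,G_n(u).$$
\end{lemma}

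\begin{proof}
By (\ref{cr1}), for $N$ large,
$$\E[e^{S_N};S_N\leq xN]\geq e^{(y-\eps)N}\,\P(|S_N-yN|<\eps N)>e^{N(x-\Lambda(y)-3\eps)}.$$
Choose $\delta$ so small that $A_N(x,\delta)$ also exceeds the right-hand side, and apply Lemma \ref{iter}.
\end{proof}

We now show that, outside the case (\ref{exc}),
\begin{equation}\label{low}
\liminf_{n\to\infty}\tfrac1n\log\pi_n(e^{\theta n})\geq-\chi(\theta).
\end{equation}

\emph{The case $\varrho<\infty$.} The bound $-\varrho$, which is the term $t=1$ of $\chi$, follows from (\ref{rho}). For the other terms, fix $t_0\in[0,1)$ with $\Lambda(\theta/(1-t_0))<\infty$. Put $y=\min\{\theta/(1-t_0),\E[X]\}$, so that $\Lambda(y)=\Lambda(\theta/(1-t_0))$. Let $t\in(t_0,1)$, and let $\eps$ be so small that $x=y+\eps$ satisfies $(1-t)x<\theta$. With $N,\delta$ from Lemma \ref{grow}, set
$$j=\lfloor(1-t)n/N\rfloor,\qquad r=n-jN=tn+O(1),\qquad u_n=\delta e^{-jNx}.$$
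For large $n$ we have $n^2/u_n\leq e^{\theta n}$. So (\ref{c2}) with $L=n^2$ and Lemma \ref{grow} give
$$\pi_n(e^{\theta n})+n^2e^{1-n^2}\geq u_nG_n(u_n)\geq\delta\,e^{-jN(\Lambda(y)+3\eps)}\,G_r(\delta).$$
Since $G_r(\delta)\geq(1-\delta)^i\pi_r(i)$, it follows from (\ref{rho}) that the left-hand side of (\ref{low}) is at least $-t\varrho-(1-t)(\Lambda(y)+3\eps)$. Let $\eps\downarrow0$ and $t\downarrow t_0$, and optimize over $t_0$.

\emph{The case $\varrho=\infty$.} Now $d\geq2$ and $\chi=\Lambda$, and we may assume $\Lambda(\theta)<\infty$. As $X\geq\log d$, this forces $\theta\geq\log d$.

If $\theta>\log d$, choose $l$ with $id^l\leq e^{\theta l}/2$. The event $\{Z_l=id^l\}$ has positive probability. Markov's inequality, applied given $Z_l$ and $\mathcal E$, yields
$$\pi_n(e^{\theta n})\geq\tfrac12\,\P_i(Z_l=id^l)\,\P\big(S_{n-l}\leq\theta(n-l)\big),$$
and (\ref{cr2}) gives (\ref{low}).

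If $\theta=\log d$, then $\Lambda(\theta)=-\log\P(m=d)=-\log\P(Q(d)=1)$. Having excluded (\ref{exc}), we must have $i=1$, and then $\pi_n(d^n)\geq\P(Q(d)=1)^n$. \qed

\subsection{Proof of the upper bound for Theorem \ref{main}}\label{secup}

We use the dual form of $\chi$:
\begin{equation}\label{dual}
-\chi(\theta)=\inf_{\lambda\geq0}J_\theta(\lambda),\qquad J_\theta(\lambda)=\lambda\theta+\max\big\{\log\E[m^{-\lambda}],\,-\varrho\big\}.
\end{equation}
For $\varrho=\infty$ this is the definition of $\Lambda$. For $\varrho<\infty$, let $D=\{\lambda\geq0:\E[m^{-\lambda}]<\infty\}$ and
$$F(t,\lambda)=\lambda\theta-t\varrho+(1-t)\log\E[m^{-\lambda}]\qquad(t\in[0,1],\ \lambda\in D).$$
Then $\sup_t\inf_\lambda F=-\chi(\theta)$ and $\sup_tF=J_\theta$. The minimax theorem \cite{Sion} states that $\sup_t\inf_\lambda F=\inf_\lambda\sup_tF$ for any continuous real function on a product of intervals, one of them compact, that is concave in $t$ and convex in $\lambda$. This gives (\ref{dual}).

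For $\lambda>0$ put
$$c_\lambda(u)=\E\Big[h'(u)\Big(\frac{u}{h(u)}\Big)^{1+\lambda}\Big].$$

\begin{lemma}\label{upper}
Suppose that $\lambda>0$ satisfies
\begin{equation}\label{star}
\limsup_{u\downarrow0}c_\lambda(u)\leq\E[m^{-\lambda}]<\infty.
\end{equation}
Then $\limsup_{n\to\infty}\frac1n\log\pi_n(e^{\theta n})\leq J_\theta(\lambda)$ for every $\theta>0$.
\end{lemma}

\begin{proof}
Let $a>\max\{\E[m^{-\lambda}],e^{-\varrho}\}$ and define
$$M_n=\sup_{0<u<1}u^{1+\lambda}G_n(u)\leq1.$$
Choose $\delta\in(0,1)$ such that $c_\lambda\leq a$ on $(0,\delta]$. Then choose $b\geq i$ such that $w_k(\delta)\leq\frac12(\delta/2)^{1+\lambda}w_k(\delta/2)$ for all $k>b$. For $u\leq\delta$, the recursion (\ref{rec}) gives
$$u^{1+\lambda}G_{n+1}(u)\leq c_\lambda(u)M_n\leq aM_n.$$
For $u>\delta$, splitting according to whether $Z_{n+1}\leq b$ gives
$$u^{1+\lambda}G_{n+1}(u)\leq G_{n+1}(\delta)\leq b\,\pi_{n+1}(b)+\tfrac12M_{n+1}.$$
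Hence $M_{n+1}\leq\max\{aM_n,\,2b\,\pi_{n+1}(b)\}$. By (\ref{rho}) there is $C\geq1$ with $2b\,\pi_n(b)\leq Ca^n$ for all $n$, so $M_n\leq Ca^n$ by induction. Now (\ref{c1}) yields, for $K\geq 2$,
$$\pi_n(K)\leq4Ca^n\int_{1/K}^1u^{-1-\lambda}\,du\leq\frac{4C}{\lambda}\,a^nK^\lambda.$$
Take $K=e^{\theta n}$, and let $a$ decrease to $\max\{\E[m^{-\lambda}],e^{-\varrho}\}$.
\end{proof}

By (\ref{conc}), the integrand in $c_\lambda(u)$ is at most $(u/h(u))^\lambda\leq p^{-\lambda}$, and it tends to $m^{-\lambda}$ as $u\downarrow0$. So (\ref{star}) holds by dominated convergence whenever $\E[p^{-\lambda}]<\infty$. Under Assumption \ref{A}, this covers every $\lambda$ in the interior of $D$. Since $J_\theta(0)=0$ and $J_\theta$ is continuous on $D$, Lemma \ref{upper} and (\ref{dual}) give
\begin{equation}\label{up}
\limsup_{n\to\infty}\tfrac1n\log\pi_n(e^{\theta n})\leq-\chi(\theta)\qquad\text{for all }\theta>0.
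\end{equation}
Together with (\ref{low}), this proves Theorem \ref{main}(i). \qed

\subsection{Proof of Theorem \ref{main}(ii)}\label{secsub}

\begin{lemma}\label{fixed}
If $0<u<1$ and $\P(h(u)<u)>0$, then $\limsup_{n\to\infty}\frac1n\log G_n(u)\leq-\varrho$.
\end{lemma}

\begin{proof}
The hypothesis implies that
$$\frac{\E_k[w_{Z_1}(u)]}{w_k(u)}=\E\Big[h'(u)\Big(\frac{1-h(u)}{1-u}\Big)^{k-1}\Big]\longrightarrow\infty\qquad(k\to\infty).$$
Choose $b\geq i$ such that this ratio is at least $2$ for $k>b$. Then $G_n(u)\leq b\,\pi_n(b)+\frac12G_{n+1}(u)$. Iterating, and using $G_l(u)\leq1/u$ for all $l$, we get $G_n(u)\leq2b\sup_{l\geq n}\pi_l(b)$. The claim follows from (\ref{rho}).
\end{proof}

The lower bound in Theorem \ref{main}(ii) is immediate from (\ref{rho}). For the upper bound there are two cases.

\emph{The case $\P(X<0)>0$.} Choose $x<0$ with $\P(X\leq x)>0$. Put $A=A_1(x,1/2)>0$ and $j=\lceil(\log k_n)/|x|\rceil=o(n)$. By Lemma \ref{iter} and (\ref{c1}), for large $n$,
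$$G_{n+j}(1/2)\geq A^jG_n(e^{jx}/2)\geq A^jG_n(1/k_n)\geq\tfrac14A^j\pi_n(k_n).$$
Lemma \ref{fixed} applies because $h(u)\leq mu$, and it gives the result. Assumption \ref{A} has not been used.

\emph{The case $X\geq0$ a.s.} By (\ref{up}) and (\ref{dual}), $\limsup\frac1n\log\pi_n(k_n)\leq J_\theta(\lambda)$ for all $\theta,\lambda>0$. As $\theta\downarrow0$ and then $\lambda\to\infty$, this bound tends to $\max\{\log\P(m=1),-\varrho\}$. It remains to check that $\P(m=1)\leq e^{-\varrho}$.

If $Q(1)=1$ a.s.\ on $\{m=1\}$, this follows from $\pi_n(i)\geq\P(m=1)^n$. Otherwise, with positive probability $m=1$ and $h$ is strictly concave, so Lemma \ref{fixed} applies to every $u$. Lemma \ref{iter} gives $G_n(u)\geq A_1(0,u)^nG_0(u)$, and hence $A_1(0,u)\leq e^{-\varrho}$. Finally $A_1(0,u)\to\P(m=1)$ as $u\downarrow0$. \qed

\subsection{Proof of Theorem \ref{free}}\label{secfree}

Assumption \ref{A} served only to prove (\ref{up}), through (\ref{star}). It holds automatically without extinction, so we may assume $\P_1(Z_1=0)>0$ and hence $\varrho<\infty$.

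Condition (\ref{star}) can fail only because of environments with $h(u)\ll u$, in which a large population collapses. If such collapses were too likely, alternating growth and collapse would keep the population bounded at a cost below $\varrho$. The next lemma makes this precise.

\begin{lemma}\label{ui}
Let $\lambda>0$ with $\E[m^{-\lambda}]<\infty$. If $\lambda y+\Lambda(y)<\varrho$ for some $y\in(0,\E[X]]$, then (\ref{star}) holds.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that, with $x=y+\eps$, we have $\eta:=\varrho-\lambda x-\Lambda(y)-3\eps>0$. Take $N,\delta$ from Lemma \ref{grow}. For $u\leq\delta$ and $j\geq1$, let
$$q_j=\E\big[h'(u);\,h(u)\leq ue^{-jNx}\big].$$
By (\ref{rec}) and Lemma \ref{grow}, for all $n\geq0$,
$$G_{n+jN+1}(u)\geq q_j\,G_{n+jN}(ue^{-jNx})\geq q_j\,e^{jN(x-\Lambda(y)-3\eps)}\,G_n(u).$$
If $q_j>0$, Lemma \ref{fixed} applies to $u$. Iterating the last inequality then shows that the factor in front of $G_n(u)$ is at most $e^{-\varrho(jN+1)}\leq e^{-\varrho jN}$. So in all cases
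$$q_j\leq e^{-jN((1+\lambda)x+\eta)}.$$
Consequently, the event $\{e^{jNx}\leq u/h(u)<e^{(j+1)Nx}\}$ contributes at most $e^{(1+\lambda)Nx}e^{-jN\eta}$ to $c_\lambda(u)$. Using (\ref{conc}) for the remaining part, we get for every $j_0\geq1$ and $u\leq\delta$
$$c_\lambda(u)\leq\E\Big[\min\Big\{\frac u{h(u)},\,e^{j_0Nx}\Big\}^\lambda\Big]+e^{(1+\lambda)Nx}\sum_{j\geq j_0}e^{-jN\eta}.$$
By bounded convergence, the first term has a limit at most $\E[m^{-\lambda}]$ as $u\downarrow0$. Now let $j_0\to\infty$.
\end{proof}

Fix $\theta>0$. The function $J_\theta$ is lower semicontinuous by Fatou's lemma, and $J_\theta(\lambda)\geq\lambda\theta-\varrho$. So it attains its infimum $-\chi(\theta)$ at some $\lambda_0\in D$. If $\lambda_0=0$, then $\chi(\theta)=0$ and (\ref{up}) is trivial.

Otherwise let $0<\lambda<\lambda_0$. Then $\lambda\theta-\varrho<J_\theta(\lambda_0)=-\chi(\theta)$. By the definition of $\chi$, some $t\in[0,1]$ satisfies
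$$\lambda\theta+t\varrho+(1-t)\Lambda\big(\theta/(1-t)\big)<\varrho,$$
and necessarily $t<1$. Subtracting $t\varrho$ and dividing by $1-t$ gives $\lambda y+\Lambda(y)<\varrho$ for $y=\theta/(1-t)$. This remains true when $y$ is replaced by $\min\{y,\E[X]\}$. Lemmas \ref{ui} and \ref{upper} now give $\limsup\frac1n\log\pi_n(e^{\theta n})\leq J_\theta(\lambda)$, and letting $\lambda\uparrow\lambda_0$ proves (\ref{up}). Sections \ref{seclow} and \ref{secsub} apply without change. \qed

\begin{thebibliography}{99}

\bibitem{AK} K.~B. Athreya and S.~Karlin. On branching processes with random environments I: Extinction probabilities. \emph{Ann. Math. Statist.} 42 (1971), 1499--1520.

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BaBe} V.~Bansaye and J.~Berestycki. Large deviations for branching processes in random environment. \emph{Markov Process. Related Fields} 15 (2009), 493--524.

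\bibitem{BB13} V.~Bansaye and C.~B\"oinghoff. Lower large deviations for supercritical branching processes in random environment. \emph{Proc. Steklov Inst. Math.} 282 (2013). Statements are quoted from the revised version of 2016, arXiv:1210.4264.

\bibitem{BB14} V.~Bansaye and C.~B\"oinghoff. Small positive values for supercritical branching processes in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014). arXiv:1112.5257.

\bibitem{BD} D.~Buraczewski and E.~Damek. Limit theorems for supercritical branching processes in random environment. \emph{Bernoulli} 28 (2022). arXiv:2007.00443.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{GMPV} M.~Gonz\'alez, C.~Minuesa, I.~del Puerto and A.~N. Vidyashankar. Large deviations for controlled branching processes: random slopes, harmonic moments, and transfer principles. arXiv:2609.23696 (2026).

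\bibitem{GLM} I.~Grama, Q.~Liu and E.~Miqueu. Harmonic moments and large deviations for a supercritical branching process in a random environment. \emph{Electron. J. Probab.} 22 (2017). arXiv:1608.08075.

\bibitem{HL} C.~Huang and Q.~Liu. Moments, moderate and large deviations for a branching process in a random environment. \emph{Stochastic Process. Appl.} 122 (2012), 522--545.

\bibitem{Liu} Q.~Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.} 95 (2001), 83--107.

\bibitem{Sion} M.~Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem{SW} W.~L. Smith and W.~E. Wilkinson. On branching processes in random environments. \emph{Ann. Math. Statist.} 40 (1969), 814--827.

\end{thebibliography}
\end{document}
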